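\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\T{\mathcal T}
\newcommand\V{\mathcal V}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}

\begin{document}

\title[Nodal curves with general moduli via Kummer surfaces]{Nodal curves with general moduli on $K3$ surfaces, via Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


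\begin{abstract}
Flamini, Knutsen, Pacienza and Sernesi showed that, for $2\le g<p\le 11$, every component of the space of nodal curves of geometric genus $g$ in the primitive class of a $K3$ surface of genus $p$ dominates $\M_g$. We give a short proof that treats all $p$ at once and uses none of the theorems of Mukai, Mori--Mukai and Cukierman--Ulmer on smooth curves. Their place is taken by the inequality $h^0(\Omega^1_S(H))\le 2$, which we obtain from the adjunction formula on a Kummer surface.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Whether a general curve of genus $p$ lies on a $K3$ surface depends on $p$ in an irregular way. It does for $p\le 9$ by work of Mukai \cite{Mu}, and for $p=11$ by work of Mori and Mukai \cite{MM}, whereas for $p=10$ the curves on $K3$ surfaces form a divisor in moduli \cite{Mu,CU}. Flamini, Knutsen, Pacienza and Sernesi \cite{FKPS} found that the irregularity disappears for normalizations of nodal curves. The purpose of this note is to prove their theorem without passing through the smooth case.

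We work over $\CC$ and keep their notation:

\begin{itemize}
\item[$\B_p$:] the moduli stack of pairs $(S,H)$, where $S$ is a smooth $K3$ surface and $H$ is a primitive, globally generated line bundle with $H^2=2p-2$;
\item[$\V_{p,\delta}$:] the universal Severi variety, whose points are pairs $(S,X)$ with $(S,H)\in\B_p$ and $X\in|H|$ an integral curve whose singularities are exactly $\delta$ nodes.
\end{itemize}

Put $g=p-\delta$ and fix an \'etale atlas $V_{p,\delta}\to\V_{p,\delta}$. Forgetting $X$ and normalizing $X$ define, respectively, the morphisms
\[
\B_p \xleftarrow{\ \pi_\delta\ } V_{p,\delta}\xrightarrow{\ c_{p,\delta}\ }\M_g .
\]

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{FKPS}}]\label{thm:main}
Assume $2\le g<p\le 11$ and set $\delta=p-g$. The restriction of $c_{p,\delta}$ to every irreducible component of $V_{p,\delta}$ is dominant, and its general fibre has dimension $22-2g$.
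\end{theorem}

As in \cite{FKPS}, the goal is to find in each component a pair $(S,X)$ such that no nonzero section of $\Omega^1_S(H)$ vanishes at all the nodes of $X$. The proof in \cite{FKPS} imports the exact value of $h^0(\Omega^1_S(H))$ for general $(S,H)$, namely $0$ for $p\le 9$ and $p=11$, and $1$ for $p=10$. By Beauville's analysis \cite[\S\,5.2]{Be}, these values are equivalent to the results on smooth curves quoted above, and most of the difficulty lies in them.

We observe that the weaker bound $h^0(\Omega^1_S(H))\le 2$ is enough, and that it has an elementary proof, the same for all $p\le 11$. On a Kummer surface, a $1$-form is a pair of odd functions on the abelian surface. The bound then comes down to the fact that an integral curve on a $K3$ surface has self-intersection at least $-2$. Once the bound is known, the zeros of all the nonzero sections together fill at most a curve in $S$. Some node of $X$ always moves in two dimensions, so it can be moved off that curve. Only standard facts on $K3$ and abelian surfaces are used, and the deformation theory needs neither logarithmic tangent sheaves nor a blow-up of $S$.

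We know of no earlier proof of the whole theorem that is independent of the smooth case. For $p\ne 10$, Barros \cite[\S\,2]{Ba} gives a quick derivation of a stronger, pointed statement, starting again from the vanishing of $H^0(\Omega^1_S(H))$. Also for $p\ne10$, Ciliberto and Dedieu \cite{CD} study the fibres of the moduli map by means of cones and graph curves, and prove that $\V_{p,\delta}$ is irreducible. The degenerations to unions of scrolls in \cite{CFGK1,CFGK2} give, in the primitive class, one dominant component for $g\le 7$ and any $p$.

From \cite{FKPS} we take the statements of Propositions \ref{prop:smooth} and \ref{prop:crit}, which we prove directly, and the idea of moving the nodes away from the zeros of a section, which is used there for $p=10$. Specialization to $K3$ surfaces of higher Picard number appears in this subject already in \cite{MM}. Other debts are indicated in the text.

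The standard facts we need are listed in \S\,\ref{S:basic}. The bound on twisted $1$-forms is proved in \S\,\ref{S:kummer}, nodal curves are treated in \S\,\ref{S:nodal}, and \S\,\ref{S:proof} contains the proof of the theorem, followed by a question.

\section{Some standard facts on surfaces and deformations}\label{S:basic}

Recall that a $K3$ surface $S$ has $\omega_S\cong\Oc_S$ and $H^1(\Oc_S)=H^0(\Omega^1_S)=0$. By adjunction, every integral curve $\Gamma\subset S$ has $\Gamma^2\ge-2$. If $(S,H)\in\B_p$, then $h^0(H)=p+1$. We also use the following facts. See \cite[Chapters 5, 6 and 14]{Hu} for (a) and (b), \cite{SD} for (c), and \cite{BL} for (d).

\begin{itemize}
\item[(a)] $\B_p$ is smooth and irreducible of dimension $19$, and its very general point satisfies $\Pic(S)=\ZZ H$.
\item[(b)] If $L$ is a primitive line bundle with $L^2>0$ on a $K3$ surface $Y$, then the pair $(Y,L)$ has arbitrarily small deformations $(S,H)$ with $S$ projective and $\Pic(S)=\ZZ H$. This is a consequence of the local Torelli theorem, and $L$ need not be nef.
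\item[(c)] If $S$ is a $K3$ surface with $\Pic(S)=\ZZ H$, where $H$ is effective and $H^2\ge4$, then $H$ is very ample.
\item[(d)] The N\'eron--Severi group of a very general abelian surface with a polarization of type $(1,n)$ is generated by the polarization.
\end{itemize}

Next, let $\varphi:C\to S$ be an immersion of a smooth projective curve in a smooth surface, with normal bundle $\N_\varphi=\varphi^*\T_S/\T_C$. Comparing gluing cocycles gives the following (cf.\ \cite{Ho} and \cite[\S\,3.4]{Se}).

\begin{itemize}
\item[(e)] The first-order deformations of $(C,\varphi)$ with $S$ fixed are parametrized by $H^0(\N_\varphi)$.
\item[(f)] The map $\varphi$ extends to the first-order deformations of $C$ and $S$ with classes $\eta\in H^1(\T_C)$ and $\xi\in H^1(\T_S)$ if and only if $d\varphi(\eta)=\varphi^*\xi$ in $H^1(\varphi^*\T_S)$.
\end{itemize}

\section{Twisted $1$-forms on general, marked $K3$ surfaces}\label{S:kummer}

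In this section we prove the estimate that replaces the results on smooth curves.

\begin{proposition}\label{prop:bound}
If $3\le p\le 11$, then $h^0(\Omega^1_S(H))\le 2$ for general $(S,H)\in\B_p$.
\end{proposition}

The construction of line bundles on a Kummer surface by descent, used in Step 1, is classical; see \cite{Bau,GS}.

\begin{proof}
Put $n=2p+8$. By (d), there is an abelian surface $A=\CC^2/\Lambda$ such that $\NS(A)$ is generated by a polarization of type $(1,n)$. Let $\sigma:\widetilde A\to A$ be the blow-up of the sixteen $2$-torsion points, with exceptional curves $e_1,\dots,e_{16}$. Let $q:\widetilde A\to Y$ be the quotient by the involution induced by $-1$. Then $Y$ is a $K3$ surface, and $q$ is a double cover branched along the smooth rational curves $E_i=q(e_i)$, with $q^*E_i=2e_i$.

\smallskip
\noindent\emph{Step 1: a line bundle of genus $p$ on $Y$.}
Let $\beta$ be the hermitian form of the polarization. In suitable integral coordinates $\lambda=(a_1,b_1,a_2,b_2)$ on $\Lambda$,
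\[
\operatorname{Im}\beta(\lambda,\lambda')=a_1b_1'-a_1'b_1+n(a_2b_2'-a_2'b_2).
\]
Since $n$ is even, $\chi(\lambda)=(-1)^{a_1b_1}$ is a semicharacter for $\beta$. The associated Appell--Humbert line bundle $M$ is the quotient of $\CC^2\times\CC$ by the action
\[
\lambda\cdot(z,t)=\bigl(z+\lambda,\ \chi(\lambda)\,e^{\pi\beta(z+\lambda/2,\,\lambda)}\,t\bigr)
\]
(see \cite[\S\,2.2]{BL}). Its class generates $\NS(A)$, and $M^2=2n=4p+16$. The map $(z,t)\mapsto(-z,-t)$ induces an involution of $M$ lying over $-1$, which acts on the fibre at $\lambda/2$ as $-\chi(\lambda)$. This sign is $-1$ at twelve of the $2$-torsion points, say the first twelve, and $+1$ at the other four. Set
\[
m_1=\dots=m_{12}=1,\qquad m_{13}=m_{14}=2,\qquad m_{15}=m_{16}=0 .
\]
The involution acts as $-1$ on the conormal bundle of each $e_i$. Hence it acts trivially on the fibres of $\sigma^*M(-\sum m_ie_i)$ along all the $e_i$. This bundle therefore has invariant local generators, and descends to a line bundle $L$ on $Y$:
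\[
q^*L=\sigma^*M\bigl(-\textstyle\sum m_ie_i\bigr).
\]
We have $L\cdot E_i=q^*L\cdot e_i=m_i$, so $L$ is primitive. Moreover $2L^2=M^2-\sum m_i^2=4p-4$, that is, $L^2=2p-2$.

\smallskip
\noindent\emph{Step 2: $1$-forms on $Y$.}
Let $F\subset q_*\Oc_{\widetilde A}$ be the sheaf of odd functions. It is a line bundle with $q^*F=\Oc_{\widetilde A}(-\sum e_i)$. The translation-invariant forms $dz_1,dz_2$ are odd, so $(f_1,f_2)\mapsto f_1\,dz_1+f_2\,dz_2$ defines a map $F^{\oplus2}\to\Omega^1_Y$, which is an isomorphism off the $E_i$.

Near a point of $E_i$, centre $z_1,z_2$ at the corresponding $2$-torsion point. Up to exchanging them, $u=z_1^2$ and $v=z_2/z_1$ are local coordinates on $Y$, with $E_i=\{u=0\}$, and $z_1$ generates $F$. Since
\[
z_1\,dz_1=\tfrac12\,du,\qquad z_1\,dz_2=\tfrac12\,v\,du+u\,dv,
\]
the image of $F^{\oplus 2}$ is generated by $du$ and $u\,dv$. Thus restriction of forms to the $E_i$ gives an exact sequence
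\begin{equation}\label{eq:kummer}
0\longrightarrow F^{\oplus2}\longrightarrow\Omega^1_Y\longrightarrow\bigoplus_{i=1}^{16}\omega_{E_i}\longrightarrow0 .
\end{equation}
Tensoring with $L$, we obtain
\begin{equation}\label{eq:estimate}
h^0(\Omega^1_Y\otimes L)\le 2h^0(F\otimes L)+\sum_i h^0(\Oc_{\PP^1}(m_i-2))=2h^0(F\otimes L)+2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: $h^0(F\otimes L)=0$.}
Suppose that $|F\otimes L|$ has a member. Write it as $\Gamma+\sum k_iE_i$, where $k_i\ge0$ and $\Gamma$ contains no $E_i$. Then
\[
q^*\Gamma\in\bigl|\sigma^*M\bigl(-\textstyle\sum(m_i+1+2k_i)e_i\bigr)\bigr|
\]
contains no $e_i$, so it is the strict transform of a member of $|M|$. Every member of $|M|$ is integral, because $M$ is ample and generates $\NS(A)$. Hence $\Gamma$ is an integral curve. But
\[
2\Gamma^2\le M^2-\sum(m_i+1)^2=4p+16-(12\cdot4+2\cdot9+2\cdot1)=4p-52\le-8,
\]
since $p\le11$. This contradicts $\Gamma^2\ge-2$.

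\smallskip
\noindent\emph{Step 4: deformation.}
By \eqref{eq:estimate} and Step 3, $h^0(\Omega^1_Y\otimes L)\le2$. Also $h^0(L^{-1})=0$, because $\sigma^*M$ is nef and $q^*L\cdot\sigma^*M>0$. By (b) and semicontinuity, there is a projective $K3$ surface $S$ with
\[
\Pic(S)=\ZZ H,\qquad H^2=2p-2,\qquad h^0(H^{-1})=0,\qquad h^0(\Omega^1_S(H))\le2 .
\]
Then $H$ is effective by Riemann--Roch and very ample by (c), so $(S,H)\in\B_p$. As $\B_p$ is irreducible, semicontinuity gives the bound on a dense open substack.
\end{proof}

\section{Deformations of nodal curves}\label{S:nodal}

Throughout this section $(S,X)\in\V_{p,\delta}$, with $0\le \delta\le p-2$. We write $N$ for the set of nodes of $X$, $\Ii_N$ for its ideal sheaf in $S$, and $\varphi:C\to X\subset S$ for the normalization. As $\varphi$ is an immersion and $\omega_S$ is trivial, $\N_\varphi\cong\omega_C$. Since $\omega_X=H|_X$ and $\varphi_*\omega_C=\Ii_N\cdot\omega_X$, we have the adjoint sequence
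\begin{equation}\label{eq:adjoint}
0\longrightarrow\Oc_S\longrightarrow\Ii_N(H)\longrightarrow\varphi_*\omega_C\longrightarrow0 .
\end{equation}

We begin with the usual regularity argument for Severi varieties (cf.\ \cite{Ta} and \cite[Proposition 4.8]{FKPS}).

\begin{proposition}\label{prop:smooth}
The morphism $\pi_\delta$ is smooth of relative dimension $g$. In particular, $V_{p,\delta}$ is smooth of dimension $19+g$.
\end{proposition}

\begin{proof}
The linear systems $|H|$ form a $\PP^p$-bundle over $\B_p$. Near a node $x\in N$, the universal curve has an analytic equation $uv=t_x$, where $t_x$ is a function on this bundle. Near $(S,X)$, the locus $\V_{p,\delta}$ is defined by the $\delta$ equations $t_x=0$. On the tangent space to $|H|$ at $X$, the form $dt_x$ is evaluation of sections at $x$, up to a nonzero scalar. These $\delta$ forms are independent, because \eqref{eq:adjoint} gives $h^0(\Ii_N(H))=g+1=h^0(H)-\delta$.
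\end{proof}

A first-order deformation of $(C,S,\varphi)$ deforms each local branch of $X$ as a smooth divisor. The sum of the branches is a deformation of $X$ that still has an equation $uv=0$ at each node. It is therefore a tangent vector to $\V_{p,\delta}$, and the differential of $c_{p,\delta}$ sends it to the class of the deformation of $C$.

The next criterion is that of \cite[proof of Theorem 5.1]{FKPS}, and of \cite{Be} when $\delta=0$. We derive it from (f), in the manner of Horikawa's costability theorem \cite{Ho}.

\begin{proposition}\label{prop:crit}
If $H^0(\Ii_N\otimes\Omega^1_S(H))=0$, then the differential of $c_{p,\delta}$ at $(S,X)$ is surjective.
\end{proposition}

\begin{proof}
By (f) and the preceding paragraph, it suffices to show that $\varphi^*:H^1(\T_S)\to H^1(\varphi^*\T_S)$ is surjective. Let
\[
\alpha\in H^0(\varphi^*\Omega^1_S\otimes\omega_C)=H^1(\varphi^*\T_S)^\vee
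\]
annihilate its image, so that $\varphi^*\xi\cup\alpha=0$ in $H^1(\omega_C)$ for all $\xi\in H^1(\T_S)$. Denote by $\partial$ the coboundary maps of \eqref{eq:adjoint} and of its tensor product with $\Omega^1_S$. Coboundaries commute with cup products up to sign, so
\[
\xi\cup\partial\alpha=\pm\,\partial(\varphi^*\xi\cup\alpha)=0\quad\text{in }H^2(\Oc_S)
\]
for all $\xi$. By Serre duality on $S$, the class $\partial\alpha\in H^1(\Omega^1_S)$ is zero. Hence $\alpha$ lifts to $H^0(\Ii_N\otimes\Omega^1_S(H))=0$, and $\alpha=0$.
\end{proof}

Now keep $S$ fixed, and let $W\subset|H|$ be a small analytic neighbourhood of $X$ in the smooth variety of $\delta$-nodal curves. Following a node $x\in N$ as the curve varies defines a holomorphic map $\nu_x:W\to S$. The link between the motion of the nodes and special divisors on $C$, which we use next, also appears in \cite[\S\,2]{Ba}.

\begin{lemma}\label{lem:move}
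If $H$ is very ample and $\delta\ge1$, then $\nu_x$ is a submersion at $X$ for at least one node $x$.
\end{lemma}

\begin{proof}
Let $x$ be a node and $\varphi^{-1}(x)=\{P,Q\}$. The two branches are transverse, so $T_xS\cong\N_\varphi|_P\oplus\N_\varphi|_Q$. Under the deformation given by $s\in H^0(\N_\varphi)=H^0(\omega_C)$, the point where the branches meet has velocity $(s(P),s(Q))$. Hence $\nu_x$ is a submersion if $P$ and $Q$ impose independent conditions on $H^0(\omega_C)$. By Riemann--Roch, this fails only if $h^0(\Oc_C(P+Q))=2$.

Suppose that it fails at every node. Then $C$ is hyperelliptic. Since $g\ge2$, its $g^1_2$ is unique, so the double cover $C\to\PP^1$ takes equal values at the two preimages of each node. It therefore descends to a morphism $X\to\PP^1$ of degree $2$. A general fibre $y+y'$ has $h^0(\Oc_X(y+y'))\ge2$, and Riemann--Roch on $X$ gives
\[
h^0(\omega_X(-y-y'))\ge p-1=h^0(\omega_X)-1 .
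\]
So $\omega_X=H|_X$ does not separate $y$ and $y'$, although $H$ is very ample. This is a contradiction.
\end{proof}

\section{Dominance for $g<p\le 11$}\label{S:proof}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be an irreducible component of $V_{p,\delta}$. By Proposition \ref{prop:smooth}, $V$ is open in $V_{p,\delta}$, has dimension $19+g$, and has open image in $\B_p$. By (a) and Proposition \ref{prop:bound}, it contains a point representing a pair $(S,X)$ with
\[
\Pic(S)=\ZZ H\qquad\text{and}\qquad h^0(\Omega^1_S(H))\le2 .
\]

A nonzero section of $\Omega^1_S(H)$ has only finitely many zeros. Indeed, suppose it vanished on a curve, necessarily in $|kH|$ for some $k\ge1$. Dividing by the equation of that curve would give a nonzero section of $\Omega^1_S((1-k)H)\subseteq\Omega^1_S$, and there is none. Up to scalars, the nonzero sections are parametrized by a projective space of dimension at most $1$, possibly empty. Hence the union $Z\subset S$ of their zero sets is closed of dimension at most $1$.

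By (c), $H$ is very ample. By Lemma \ref{lem:move}, after moving $X$ slightly within $V$, with $S$ fixed, we may assume that one of its nodes lies outside $Z$. Then $H^0(\Ii_N\otimes\Omega^1_S(H))=0$, and the differential of $c_{p,\delta}$ at $(S,X)$ is surjective by Proposition \ref{prop:crit}. Since $V$ is smooth and $\M_g$ is irreducible, $c_{p,\delta}|_V$ is dominant. Its general fibre has dimension $(19+g)-(3g-3)=22-2g$.
\end{proof}

\begin{remark}
For $3\le p\le9$ the method also recovers Mukai's dominance theorem for smooth curves. In the proof of Proposition \ref{prop:bound}, take $n=2p+4$ and $m_{13}=\dots=m_{16}=0$. Again $L^2=2p-2$. The summand $2$ disappears from \eqref{eq:estimate}, and the inequality of Step 3 becomes $2\Gamma^2\le4p-44\le-8$. Thus $H^0(\Omega^1_S(H))=0$ for general $(S,H)$, and Proposition \ref{prop:crit} applies with $\delta=0$.
\end{remark}

\begin{question}
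The last question in \cite{FKPS} concerns dominance for $p\ge12$ and $g\le11$. As soon as $h^0(\Omega^1_S(H))\ge3$, every point of $S$ is a zero of some nonzero section, so moving a single node cannot suffice. In which of these cases can \eqref{eq:kummer} be used to control the sections vanishing at several nodes at once?
\end{question}

\end{document}
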